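\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Hin}{\mathcal H_{\rm in}}
\newcommand{\Hout}{\mathcal H_{\rm out}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\Large\bf Fermions tunnelling from non-stationary\\[2mm]
charged rotating black holes: an exact derivation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Chen, Jiang and Zu obtained the Hawking temperatures of three stationary
dilatonic black holes from a WKB treatment of charged fermions. Here the
tunnelling law is proved for the quantized Dirac field, with no expansion in
$\hbar$ and no separation of variables. The black hole may be non-stationary
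and without symmetry, provided that its horizon is smooth and that it settles,
however slowly, to a non-extremal stationary axisymmetric one. The field may
start in any state that is regular at the horizon. We find that every outgoing
mode is emitted with positive probability, and that the late-time ratio of
emission to absorption is exactly $\exp[-(\omega-j\Omega-e\Phi)/T]$. If the
approach to equilibrium is integrable in time and the initial state is empty at
infinity, the whole state converges to the Unruh state. The Kerr-Newman, static
dilatonic, Einstein-Maxwell-Dilaton-Axion (EMDA) and Kaluza-Klein (KK) black
holes are special cases.
\end{abstract}

\section{Introduction}

Hawking radiation \cite{Haw} is often pictured as tunnelling through the
horizon \cite{PW}. Kerner and Mann adapted this picture to fermions \cite{KM},
and Chen, Jiang and Zu \cite{CJZ} applied it to the static dilatonic, EMDA and
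KK black holes. For energy $\omega$, angular momentum $j$ and charge $e$ they
found
\begin{equation}
\Gamma=\frac{P_{\rm emission}}{P_{\rm absorption}}
=\exp\Big(-\frac{\omega-j\Omega-e\Phi}{T}\Big),\qquad T=\frac{\kappa}{2\pi},
\label{law}
\end{equation}
where $\Omega$, $\Phi$ and $\kappa$ are the angular velocity, electric
potential and surface gravity of the horizon. The method has been taken to
higher orders in $\hbar$ \cite{Yale}, to spherical dynamical horizons
\cite{DV}, and to an exact treatment of the angular motion on Kerr-Newman
\cite{PP}. It rests on a WKB ansatz and a rule for passing a pole. It does not
specify the state of the field or follow the particle to infinity.

In quantum field theory, two methods give a firmer derivation. The first, due
to Fredenhagen and Haag \cite{FH}, propagates a late wave packet backwards and
uses the short-distance behaviour of the state at the horizon. They treated a
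scalar field outside a spherical collapse. The local step has been extended to
general Killing horizons \cite{MP} and to spherical dynamical horizons
\cite{KPV}. Recently Alves \cite{Alves} treated the propagation of a scalar
field on a class of Vaidya spacetimes. Gralla, Mizuno and Salamat \cite{GMS}
argued, at a physical level of rigour, that a massless scalar field on
Schwarzschild tends to the Unruh state \cite{Unruh} if it is initially
Hadamard, empty at infinity and clustering. The second method uses scattering
theory outside a reflecting star \cite{Bach}. Its furthest result for fermions
is H\"afner's proof of the Hawking effect for massive charged Dirac fields
\cite{Haf}. There the exterior is exactly Kerr-Newman, the surface of the star
has a prescribed asymptotic motion, and the initial state is a particular
vacuum.

As far as we know, neither method has reached a rotating black hole with a
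general initial state, or with a time-dependent exterior. G\'erard, H\"afner
and Wrochna constructed the Unruh state of massless fermions on Kerr
\cite{GHW,HK}, and asked whether the argument of Fredenhagen and Haag extends
to that case (Sec.~1.4 of \cite{GHW}). The rotating dilatonic black holes
raise a further difficulty. The scattering theory used in \cite{Haf,GHW} was
built for the Kerr-Newman family \cite{HN}, and the separation of variables
known on Kerr-Sen concerns a Dirac equation modified by torsion \cite{HKWY}.

In this paper we prove (\ref{law}) for the fermions received at infinity. The
proof covers any mass and charge, any state regular at the horizon, and any
black hole with a smooth horizon that settles to a non-extremal stationary
axisymmetric one. No rate of settling is needed. The hypotheses are (a)--(c) of
Sec.~\ref{setup}, and the result is Eqs.~(\ref{occ})--(\ref{exact}). Under the
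further hypothesis (d), the whole state converges to the Unruh state,
Eq.~(\ref{unruh}), with no assumption of clustering. The Kerr case answers the
question of \cite{GHW}. The strategy is that of \cite{FH}. The new ingredients
are a horizon estimate that is uniform in time, and a scattering theory that
needs no explicit metric.

Sec.~\ref{setup} describes the backgrounds. Sec.~\ref{hor} finds the state of
the fermions that leave the horizon. Sec.~\ref{scat} follows them through the
exterior, and Sec.~\ref{spec} derives the spectrum. The dilatonic black holes
are treated in Sec.~\ref{dil}, and Sec.~\ref{end} discusses the scope of the
results.

\section{Charged fermions near a non-stationary black hole}\label{setup}

In this section we put the Dirac equation in a form that is regular at the
horizon. We set $\hbar=1$, start the clock after the horizon has formed, and
write
\begin{equation}
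ds^2=-N^2dt^2+h_{ik}(dx^i+\beta^idt)(dx^k+\beta^kdt),\qquad t\ge0 .
\end{equation}
The slices are spacelike, with a radial coordinate $x$ and angles $y\in S^2$.
The horizon is $x=0$ and the exterior is $x>0$. We choose a tetrad with $e_0$
normal to the slices, $e_1$ the outward normal of the spheres, and $e_A$
($A=2,3$) tangent to them. The Dirac equation is
\begin{equation}
(\nabla_0+\alpha^a\nabla_a+i\mathsf m)\psi=0,\qquad
\alpha^a=\gamma^0\gamma^a,\quad \{\alpha^a,\alpha^b\}=2\delta^{ab},\quad
(\gamma^0)^2=1 . \label{dirac}
\end{equation}
Here $\nabla$ contains the spin connection and $ieA_\mu$, and
$\mathsf m=\mu\gamma^0$, where the real mass $\mu$ may depend on the dilaton.
After $(\det h)^{1/4}$ is absorbed in $\psi$, this becomes
\begin{equation}
i\partial_t\psi=H(t)\psi,\quad
H(t)=-i\big(M^i\partial_i+\tfrac12\partial_iM^i\big)+B,\quad
M^i=Ne^i_a\alpha^a-\beta^i , \label{ham}
\end{equation}
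with $B$ Hermitian. We split $\psi=(\psi_+,\psi_-)$ along the eigenspaces
$E_\pm$ of $\alpha^1$. Then $M^x={\rm diag}(c_+,c_-)$, where
$c_\pm=\pm N|dx|_h-\beta^x$ are the radial speeds of light. We make two
assumptions on the background.

\begin{itemize}
\item[(a)] The coefficients of $H(t)$ are smooth and bounded with all
derivatives. At large $x$ this refers to Cartesian coordinates and frames, in
which $M^i\to\alpha^i$ and $A_\mu\to0$. The horizon is null, that is, $c_+=0$
at $x=0$. As $t\to\infty$ the fields and all their derivatives converge,
uniformly on compact sets, to a stationary background with Hamiltonian $H$.

\item[(b)] The limit is axisymmetric, so $H$ commutes with the generator $J$ of
rotations in $\varphi$. The vector $k=\partial_t+\Omega\partial_\varphi$ is
normal to $x=0$. The surface gravity $\kappa>0$ and the potential
$\Phi=k^\mu A_\mu$ are constant there. At each point of $x>0$, some vector
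$\partial_t+\varpi\partial_\varphi$ is timelike.
\end{itemize}

The last condition allows an ergoregion. The symbol of $H-\varpi J$ at a
covector $\zeta$ is $N\alpha\cdot\zeta-(\beta+\varpi\partial_\varphi)\cdot\zeta$,
so the condition says that $H-\varpi J$ is elliptic near the point.

In the frame that rotates with the final horizon, the Hamiltonian and its limit
are
\begin{equation}
K(t)=e^{it\Omega J}H(t)e^{-it\Omega J}-\Omega J-e\Phi,\qquad
K=H-\Omega J-e\Phi .
\end{equation}
We expand the $++$ block about $x=0$. In a collar $|x|<2\delta$, chosen so thin
that $c_-$ stays negative and away from zero, this gives
\begin{equation}
iK(t)=\begin{pmatrix}
\kappa(t,y)(x\partial_x+\frac12)+Y(t)+x^2c_2\partial_x+xL_0 & L_1\\
L_2 & c_-\partial_x+L_3
\end{pmatrix}. \label{block}
\end{equation}
Here $c_+=\kappa(t,y)x+c_2x^2$. The $L_i$ are first-order operators with smooth
bounded coefficients and only angular derivatives. The operator $Y(t)$ is
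anti-Hermitian and of first order on the sphere, with scalar principal part.

We next evaluate $\kappa(t,y)$ and $Y$ for the limiting background. On its
horizon $k=N(e_0+e_1)$ and $k_x=N/|dx|_h$, and nearby
$g(k,k)=-2Nc_+/|dx|_h+O(x^2)$. The definition
$\partial_\mu g(k,k)=-2\kappa k_\mu$ therefore gives $\partial_xc_+=\kappa$.

Since $k$ is Killing and normal to the horizon, $\nabla_Ak$ is parallel to $k$
there. Hence $\nabla_A$ preserves $E_+$, which is the kernel of Clifford
multiplication by $k$. The matrices $\alpha^A$ and $\gamma^0$ exchange $E_+$
and $E_-$. So on the horizon the $++$ block of $N$ times (\ref{dirac}) is that
of $\nabla_k$. Now $\nabla_k$ differs from $\partial_t+i\Omega J+ie\Phi$ by a
multiple of $\nabla_\mu k_\nu\gamma^\mu\gamma^\nu$. Only the $01$ and $23$
components have diagonal blocks. The first is a real scalar on $E_+$, and the
second vanishes. A real scalar cannot contribute to the anti-Hermitian operator
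$Y$, so $Y=0$. By (a), we have with all derivatives
\begin{equation}
\kappa(t,y)\to\kappa,\qquad Y(t)\to0\qquad(t\to\infty). \label{conv}
\end{equation}

Only the vanishing of the $++$ block of the Hermitian matrix $\mathsf m$ on the
final horizon was used. Our results therefore also hold with a pseudoscalar
mass, a derivative coupling to an invariant axion, or a Pauli term. For the
last two, that block is proportional to the derivative of the axion along $k$
and to $F_{\mu\nu}k^\mu e^\nu_A=-e_A(\Phi)$, and both vanish.

The interior cannot affect the exterior. For convenience we replace the
background in $x<-\delta$ by one that extends to $x=-\infty$ and still obeys
(a) and (b). We choose it so that $H(t)=H$ in $x<-2\delta$ and so that the
limit has $c_\pm<0$ throughout $x<0$. This is possible for small $\delta$
because $\kappa>0$. Then (\ref{ham}) defines a unitary evolution $\cU(t,s)$ on
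the space $\cH$ of square-integrable spinors on $\mathbb R\times S^2$.

A state of the quantized field has a density operator
$C(t)=\cU(t,0)C(0)\,\cU(0,t)$, with $0\le C\le1$. For a unit vector $\phi$, the
number $\langle\phi,C(t)\phi\rangle$ is the probability that the mode $\phi$ is
occupied at time $t$. We assume that the Dirac sea is filled at short distances
near the horizon.

\begin{itemize}
\item[(c)] The operator $\chi(C(0)-P)\chi$ is compact. Here $0\le\chi(x)\le1$
is a smooth cutoff, supported in $|x|<\delta$ and equal to one near $0$, and
$P$ is a pseudodifferential operator of order zero with principal symbol
$\frac12(1-\alpha\cdot\zeta/|\zeta|)$.
\end{itemize}

Hadamard states satisfy (c), since their density operators have this form up to
a smooth kernel \cite{Had}. The state need not be pure or Gaussian.

\section{Fermions tunnelling across the non-stationary horizon}\label{hor}

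In this section we trace thin outgoing wave packets back to $t=0$, with an
error that does not grow with the elapsed time. Let $\cF$ be the space of
square-integrable profiles $f(z,y)$ on $\mathbb R\times S^2$ with values in
$E_+$. Let $\Theta$ project on the profiles built from $e^{i\xi z}$ with
$\xi<0$, and put
\begin{equation}
(D_\lambda f)(x,y)=\lambda^{-1/2}f(x/\lambda,y),\qquad
I_\lambda f=\chi D_\lambda f\in\cH .
\end{equation}
We first take $f$ with $Jf=jf$, whose Fourier transform in $z$ is smooth and
compactly supported in $\xi\ne0$. Such profiles span a dense subspace. The sign
$\lesssim$ hides constants that depend on $f$ but not on the times or on
$\lambda\le1$.

Fix $t$. For $0\le s\le t$ put $\rho(s)=\lambda e^{-\kappa(t-s)}$, and let
$F(s)$ solve
\begin{equation}
\partial_sF+\big(\kappa(s,y)-\kappa\big)\big(z\partial_z+\tfrac12\big)F+Y(s)F=0,
\qquad F(t)=f . \label{transport}
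\end{equation}
This transport equation preserves the norm and rescales $\xi$ by positive
factors. So it commutes with $\Theta$ and keeps the Fourier support away from
$\xi=0$. The primitive $G=\partial_z^{-1}F$ is then a Schwartz function. It
obeys (\ref{transport}) with $\frac12$ replaced by $-\frac12$.

Consider the norms
$\|F\|_n^2=\sum_{a+b+2c\le n}\|z^a\partial_z^b\nabla_y^cF\|^2$. When
$z^a\partial_z^b\nabla_y^c$ is commuted through (\ref{transport}), a factor
$z\partial_z$ is gained only if an angular derivative is lost. The commutator
with $Y$ does not raise the order, since its principal part is scalar. Thus the
weight $a+b+2c$ never increases. By (\ref{conv}),
$|\partial_s\|F\|_n|\le\epsilon_n(s)\|F\|_n$, where $\epsilon_n$ is bounded and
tends to zero. The same holds for $G$. Gronwall's inequality gives, for each
$n$,
\begin{equation}
\|F(s)\|_n+\|G(s)\|_n\lesssim e^{\kappa(t-s)/2}. \label{growth}
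\end{equation}
This step needs no rate of convergence in (\ref{conv}).

As a trial solution we take
\begin{equation}
\psi_{\rm tr}(s)=\chi D_{\rho}\begin{pmatrix}F\\ \rho F_-\end{pmatrix},\qquad
F_-=-\big(c_-^{-1}L_2\big)\big|_{x=0}\,G ,
\end{equation}
and apply $\partial_s+iK(s)$, using (\ref{block}) with $x=\rho z$. In the upper
row, the terms of order $\rho^0$ cancel by (\ref{transport}), because
$\partial_sD_\rho=-\kappa(x\partial_x+\frac12)D_\rho$. In the lower row they
are $L_2F+c_-\partial_zF_-$, with coefficients taken at $x=0$, and cancel by
the choice of $F_-$. Every other term carries a factor $\rho$. This includes
the derivative of the cutoff, since $|\chi'|\lesssim|x|$. After $\partial_sG$
is eliminated by its equation, we have for a fixed $n$
\begin{equation}
\|(\partial_s+iK(s))\psi_{\rm tr}\|\lesssim\rho\,(\|F\|_n+\|G\|_n)
\lesssim\lambda e^{-\kappa(t-s)/2}.
\end{equation}
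The integral over $s$ is $O(\lambda)$ for all $t$, and so is the norm of
$\rho F_-$. The exact evolution is unitary. With $u=D_{\rho(0)}F(0)$,
Duhamel's formula and (\ref{growth}) therefore yield
\begin{gather}
\big\|e^{-it(j\Omega+e\Phi)}\cU(0,t)I_\lambda f-\chi u\big\|\lesssim\lambda,
\label{back}\\
\|u\|=\|f\|,\qquad
\|xu\|+\|\partial_x^{-1}u\|+\|\nabla_y\partial_x^{-1}u\|\lesssim\lambda .
\label{conc}
\end{gather}

Now let $\lambda\to0$, while $t$ varies in any way. By (\ref{conc}), $u$
concentrates on $x=0$ and tends weakly to zero. So (c) allows $C(0)$ to be
replaced by $P$ in $\langle\chi u,C(0)\chi u\rangle$. Cut $u$ into angular
charts, which leaves the sign of its radial frequency $\xi$ unchanged, and let
$\eta$ be the angular frequency. By (\ref{conc}), the part of $u$ outside the
cone $|\eta|\le\epsilon|\xi|$ has norm $O(\lambda/\epsilon)$. Inside the cone,
the symbol of $P$ acts on $E_+$ as $O(\epsilon)$ for $\xi>0$ and as
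$1+O(\epsilon)$ for $\xi<0$. A compactly supported operator of order zero whose
symbol is $O(\epsilon)$ has norm $O(\epsilon)$, up to a compact operator.

Since $\epsilon$ is arbitrary, $\langle I_\lambda f,C(t)I_\lambda f\rangle$
tends to $0$ when $\Theta f=0$, and to $\|f\|^2$ when $\Theta f=f$. We use
$\|C\phi\|^2\le\langle\phi,C\phi\rangle$, the same inequality for $1-C$, and
density, and obtain
\begin{equation}
\lim_{\lambda\to0}\ \sup_{t\ge0}\ \|C(t)I_\lambda f-I_\lambda\Theta f\|=0
\qquad\text{for all }f\in\cF . \label{uniform}
\end{equation}

We now let the thin packets expand to finite size. In the limiting background
$F=f$, and (\ref{back}) reads
$\|e^{isK}I_\lambda f-I_{\lambda e^{-\kappa s}}f\|\lesssim\lambda$. This is the
Cauchy criterion for the limit
\begin{equation}
Wf=\lim_{s\to\infty}e^{-isK}I_{e^{-\kappa s}}f , \label{W}
\end{equation}
which by density defines an isometry $W:\cF\to\cH$. Its range consists of the
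waves that peel off the horizon. From the definition, $JW=WJ$ and
\begin{equation}
e^{isK}W=WD_{e^{-\kappa s}}=We^{isK_0},\qquad
K_0=-i\kappa\big(z\partial_z+\tfrac12\big). \label{inter}
\end{equation}

For fixed $s$, $\cU(t-s,t)\to e^{isH}$ strongly as $t\to\infty$. This follows
from (a) and Duhamel's formula on smooth data of compact support. Moreover,
\[
\|C(t)Wf-W\Theta f\|=\|C(t-s)\,\cU(t-s,t)Wf-\cU(t-s,t)W\Theta f\| .
\]
If $Jf=jf$ and $s$ is large, then $e^{isH}Wf$ and $e^{isH}W\Theta f$ are close
to $I_{e^{-\kappa s}}f$ and $I_{e^{-\kappa s}}\Theta f$, up to a common phase.
We let $t\to\infty$ and then $s\to\infty$. By (\ref{uniform}) and density,
\begin{equation}
\lim_{t\to\infty}\|C(t)Wf-W\Theta f\|=0\qquad\text{for all }f\in\cF .
\label{main}
\end{equation}

It remains to express $\Theta$ in terms of energy, which is the familiar
continuation of \cite{Unruh,DR}. The Mellin transform diagonalizes $K_0$. At
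the eigenvalue $\tilde\omega=\omega-j\Omega-e\Phi$ there are two radial modes
$|z|^{-1/2+i\tilde\omega/\kappa}$, one on $z>0$ and one on $z<0$. The range of
$\Theta$ consists of functions analytic in the lower half plane. It selects
$(z-i0)^{-1/2+i\tilde\omega/\kappa}$, whose components are
$(1,ie^{\pi\tilde\omega/\kappa})$. Therefore
\begin{equation}
\Theta=\begin{pmatrix}n&-i\sqrt{n(1-n)}\\ i\sqrt{n(1-n)}&1-n\end{pmatrix},
\qquad n(\tilde\omega)=\frac1{e^{2\pi\tilde\omega/\kappa}+1}. \label{fermi}
\end{equation}
Thus the waves leaving the horizon tend to one pure state, whatever the initial
state. Its exterior part is a Fermi-Dirac distribution at $T=\kappa/2\pi$. The
rule for passing the pole, which the WKB method has to assume, follows here
from (c).

\section{Fermions propagating outside the final black hole}\label{scat}

In this section we find where the waves of the limiting background come from
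and where they go. We define
\begin{equation}
\Hin=\ker W^*,\qquad
\Hout=\{\phi:\ e^{-itH}\phi=0\text{ in }x<0\text{ for all }t\}.
\end{equation}
Both subspaces are closed and invariant under time translations and rotations.
We write $\psi(t)=e^{-itK}\phi$. For a real function $w(t,x)$, bounded with its
first derivatives, conservation of the current gives
\begin{equation}
\frac{d}{dt}\langle\psi,w\psi\rangle
=\langle\psi,(\partial_tw+M^x\partial_xw)\psi\rangle . \label{flux}
\end{equation}

We shall use three classical theorems. They concern smooth second-order systems
whose principal symbol is a real non-degenerate quadratic form $p$ times the
identity. A dot denotes the derivative along the Hamilton flow of $p$.
\begin{itemize}
\item[(i)] The wave front set of a solution lies in $p=0$ and is invariant
under the flow (\cite{Hor}, Theorem 26.1.1, and \cite{Den} for systems).
\item[(ii)] Let $\Xi$ be a smooth function, with $\Xi=0$ and $p(d\Xi)\ne0$ at a
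point. Suppose that $\ddot\Xi<0$ for every non-zero covector there with
$p=\dot\Xi=0$. Then a smooth solution that vanishes in $\Xi<0$ vanishes near
the point (\cite{Hor}, Theorem 28.3.4, whose Carleman estimate is summed over
the components).
\item[(iii)] If $p$ is elliptic, a solution on a connected set that vanishes on
an open subset vanishes identically \cite{Aro}.
\end{itemize}

Following the construction of R\'acz and Wald \cite{RW}, we introduce Kruskal
variables
\begin{equation}
V=e^{\kappa t},\qquad U=x/V,\qquad \Psi_\pm=V^{\pm1/2}\psi_\pm .
\end{equation}
With (\ref{block}) and (\ref{conv}), the equation $(\partial_t+iK)\psi=0$
becomes
\begin{equation}
\begin{split}
&(\kappa\partial_V+U^2c_2\partial_U+UL_0)\Psi_++L_1\Psi_-=0,\\
&\big(\kappa V^2\partial_V+(c_--\kappa UV)\partial_U
+V(L_3+\kappa/2)\big)\Psi_-+L_2\Psi_+=0 .
\end{split}\label{kruskal}
\end{equation}
The coefficients of $c_2$, $c_-$ and $L_i$ depend only on $x=UV$ and $y$. So
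(\ref{kruskal}) is smooth in the whole box $|U|<\delta$, $|V|<2$, including
$V\le0$.

By (\ref{ham}), the symbol of this system is
$\left(\begin{smallmatrix}p_+&q\\ q^*&p_-\end{smallmatrix}\right)$, where
$p_\pm$ are scalars and $q^*q=qq^*=N^2|\eta|^2$. We multiply by an operator
with symbol
$\left(\begin{smallmatrix}p_-&-q\\ -q^*&p_+\end{smallmatrix}\right)$. The result
is a second-order system with scalar symbol $p=p_+p_--N^2|\eta|^2$, which is
Lorentzian because $c_+\neq c_-$. Let $\sigma_U,\sigma_V$ be dual to $U,V$. On
the sphere $U=V=0$,
\begin{equation}
p=\kappa c_-\sigma_U\sigma_V-N^2|\eta|^2,\qquad
(\dot U,\dot V)=\kappa c_-(\sigma_V,\sigma_U). \label{sphere}
\end{equation}

We first examine $\Psi$ as $V\to0^+$. At fixed $V$, the norms of $\Psi_+$ and
$V\Psi_-$ in $L^2(dU\,dy)$ are at most $\|\phi\|$. By (\ref{W}), $\Psi_+$
converges weakly to $W^*\phi$, with $U$ in place of $z$. In (\ref{flux}) take
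$w=w(U)$, where $w'\ge0$ has compact support and equals one on $|U|<\delta$.
The matrix on the right is $(c_\pm-\kappa x)w'/V$. Its upper entry is $O(V)$,
which is integrable as $t\to-\infty$. Its lower entry is at most a negative
constant times $w'/V$. Hence
\[
\int_{V<1}\int_{|U|<\delta}|\Psi_-|^2\,dU\,dy\,dV
=\kappa\int_{-\infty}^0\frac{dt}{V}\int_{|x|<\delta V}|\psi_-|^2\,dx\,dy<\infty .
\]
Suppose that $W^*\phi=0$ for $|z|<\delta$. When (\ref{kruskal}) is integrated
against a test function, the boundary terms at small $V$ contain only $\Psi_+$
and $V^2\Psi_-$, and both tend weakly to zero. So $\Psi$, extended by zero to
$V<0$, is a square-integrable weak solution in the box.

This extension gives regularity at the horizon. Let $\cZ_j$ be the Fr\'echet
space of vectors with $W^*\phi=0$ for $|z|<\delta$, with $J\phi=j\phi$, and
with all the norms $\|K^n\phi\|$ finite. Such a $\phi$ is smooth in $x>0$, by
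the ellipticity in (b). All time derivatives of $\psi$ are locally square
integrable, so its wave front set lies in $p=\sigma_t=0$, where $\sigma_t$ is
dual to $t$. Over $U=0$, $V=1$ we have $p_+=\sigma_t$, so these conditions
force $\eta=0$ and leave only the multiples of $dU$. Their flow lines are the
generators of $U=0$, which run into $V<0$.

By continuity and compactness, all covectors with $p=\sigma_t=0$ over $V=1$,
$|x|<\delta_1$ also flow into $V<0$ within the box, for some $\delta_1>0$
independent of $\phi$. There $\Psi=0$. By (i), $\phi$ is smooth in
$x>-\delta_1$. The closed graph theorem now shows that
\begin{equation}
\text{restriction }\ \cZ_j\to C^\infty(x>-\delta_1)\ \text{ is continuous.}
\label{reg}
\end{equation}
If $\phi\in\cZ_j\cap\Hin$, the same applies to $\psi(t)$ for every $t$. Since
$c_\pm<0$ in the interior, $\phi$ is determined on any compact set by the
values of $\psi(t)$ in $x>-\delta_1$ at an early enough time. So on
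$\cZ_j\cap\Hin$, (\ref{reg}) holds with the whole slice in place of
$x>-\delta_1$.

Next let $\phi\in\Hin\cap\Hout$. By invariance we may take $\phi$ of bounded
energy and definite $j$. Then $\Psi$ is supported in the quadrant $U,V\ge0$.
We continue its vanishing from the bifurcation sphere, an idea due to Ionescu
and Klainerman \cite{IK}. For a non-zero null covector, (\ref{sphere}) gives
$\dot U\dot V\le0$ and $(\dot U,\dot V)\ne0$. So every flow line through the
sphere leaves the quadrant, and $\Psi$ is smooth near the sphere by (i). We
also have $\dot U\ne\dot V$. Put
\[
\Xi=U+V-\Lambda(U-V)^2 .
\]
On the sphere $p(d\Xi)=\kappa c_-\ne0$, and
$\ddot\Xi=\ddot U+\ddot V-2\Lambda(\dot U-\dot V)^2$ is negative on all null
covectors if $\Lambda$ is large. Near the sphere the quadrant lies in
$\Xi\ge0$. By (ii), $\Psi$ vanishes near the sphere. Hence $\psi$ vanishes in a
strip $0<x<\epsilon$ during some interval of time. It is analytic in $t$,
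because its energy is bounded, so it vanishes in the strip for all $t$.

To go from the strip to the whole exterior, let $d\nu_\phi(\omega)$ be the
spectral measure of $\phi$. By ellipticity, $g\mapsto g(H)\phi$ is bounded from
$L^2(d\nu_\phi)$ to every local Sobolev space of $x>0$. It is therefore
Hilbert-Schmidt into each of them, and has a kernel:
$g(H)\phi=\int g(\omega)\phi_\omega\,d\nu_\phi$. For almost every $\omega$,
the function $\phi_\omega$ is smooth, obeys $H\phi_\omega=\omega\phi_\omega$
and $J\phi_\omega=j\phi_\omega$, and vanishes in the strip. Multiplying
$H-\varpi J$ by a first-order operator, as above, we obtain locally a
second-order equation for $\phi_\omega$ with the elliptic symbol
$N^2|\zeta|^2-[(\beta+\varpi\partial_\varphi)\cdot\zeta]^2$. By (iii),
$\phi_\omega=0$. We conclude that
\begin{equation}
\Hin\cap\Hout=\{0\}. \label{trivial}
\end{equation}

This determines the type of the spectrum, by an argument of Kato-Putnam type
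\cite{RS}. In (\ref{flux}) take $w=w(x)$, with $w'\ge0$ compactly supported in
$x<0$. It shows that the probability in any compact part of the interior is
integrable in time. A vector $\phi$ supported there has
$\langle\phi,e^{-itH}\phi\rangle\in L^2(dt)$, so its spectral measure is
absolutely continuous. The singular subspace of $H$ is invariant and orthogonal
to all such vectors, so it lies in $\Hout$. By (\ref{inter}) it is also
orthogonal to the range of $W$, so it is zero by (\ref{trivial}). Thus $H$ has
purely absolutely continuous spectrum, and $e^{-itH}\to0$ weakly as
$|t|\to\infty$.

Bounded sets in $C^\infty$ are precompact. So (\ref{reg}) turns this weak decay
into local decay with all derivatives, for any orbit that stays in $\cZ_j$. We
apply this in two ways. First, the orbit of a vector in $\cZ_j\cap\Hin$ stays
in $\cZ_j$ as $t\to-\infty$. In that limit any solution also leaves
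$x<-\delta_1/2$, as one sees by approximating it with data of compact support.
Second, take $\phi+Wf$, with $\phi\in\cZ_j\cap\Hin$ and with $f$ smooth, of the
same $j$, and compactly supported in $z\neq0$. By (\ref{inter}) its orbit lies
in $\cZ_j$ for large positive $t$. Such vectors span a dense subspace of $\cH$.
By density we find, for every $R$,
\begin{equation}
\|\one_{x<R}\,e^{-itH}\phi\|\to0\quad
\begin{cases}
\text{as }t\to-\infty,&\phi\in\Hin,\\
\text{as }t\to+\infty,&\phi\in\Hout .
\end{cases}\label{escape}
\end{equation}
The converses hold too, because the range of $W$ collapses onto $x=0$ in the
past, and the probability in $x<0$ never decreases.

So $\Hin$ consists exactly of the waves that arrive from infinity, and $\Hout$
of those that leave for infinity. Every wave is the orthogonal sum of one from
the horizon and one from infinity, and there are no bound states. For
Kerr-Newman, completeness was obtained by Mourre theory in \cite{HN}. Here it
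holds for every background obeying (a) and (b).

\section{Fermions tunnelling to infinity}\label{spec}

In this section we combine the last two to find what a distant observer
receives. Let $P_{\rm out}$ project on $\Hout$, and define there the
transmission operator
\begin{equation}
\cT=P_{\rm out}WW^*P_{\rm out},\qquad 0\le\cT\le1 .
\end{equation}
It commutes with $H$ and $J$, and takes the place of the greybody factors when
the variables do not separate. By (\ref{trivial}) its kernel is zero.

Take a unit vector $\phi\in\Hout$ and write $\phi=Wf+\phi_{\rm in}$, with
$f=W^*\phi$ and $\phi_{\rm in}\in\Hin$. The wave never enters $x<0$, so by
(\ref{W}) the profile $f$ is supported in $z>0$. Then (\ref{fermi}) and
(\ref{inter}) give
$\langle f,\Theta f\rangle=\langle f,n(K_0)f\rangle
=\langle\phi,\cT n(K)\phi\rangle$.
By (\ref{main}), the cross term $\langle\phi_{\rm in},C(t)Wf\rangle$ tends to
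$\langle\phi_{\rm in},W\Theta f\rangle=0$. Under (a)--(c) alone we thus have,
as $t\to\infty$,
\begin{equation}
\langle\phi,C(t)\phi\rangle
=\Big\langle\phi,\frac{\cT}{e^{(H-\Omega J-e\Phi)/T}+1}\,\phi\Big\rangle
+\langle\phi_{\rm in},C(t)\phi_{\rm in}\rangle+o(1). \label{occ}
\end{equation}
The first term is strictly positive and depends only on the final black hole.
The second counts fermions that were sent in from infinity and reflected.

As in \cite{BM}, emission means that the outgoing mode is occupied although the
incoming mode was empty. Absorption means that it is empty although the
incoming mode was filled. In these two cases the second term of (\ref{occ})
tends to $0$ and to $\|\phi_{\rm in}\|^2=1-\langle\phi,\cT\phi\rangle$. The
late-time probabilities are therefore the expectation values in $\phi$ of
\begin{equation}
P_{\rm emission}=\cT\,n(K),\qquad P_{\rm absorption}=\cT\,\big(1-n(K)\big).
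\end{equation}
Both operators are injective, and at each $\omega$ and $j$ they obey
\begin{equation}
P_{\rm emission}=\exp\Big(-\frac{2\pi}{\kappa}(\omega-j\Omega-e\Phi)\Big)\,
P_{\rm absorption}. \label{exact}
\end{equation}
This proves the tunnelling law (\ref{law}).

The state of the incoming modes can also be derived from initial data, under
one more hypothesis.

\begin{itemize}
\item[(d)] The coefficients of $H(t)-H$ tend to zero at spatial infinity, and
their suprema are integrable in $t$. The initial state is empty far away: for
every $g\in C_0^\infty(\mathbb R\setminus\{0\})$,
\[
\lim_{R\to\infty}\big\|\big(C(0)-\one_{H<0}\big)\,g(H)\,\one_{x>R}\big\|=0 .
\]
\end{itemize}
The first part is automatic when the background is stationary after the
collapse, as it is in \cite{FH,GMS,Haf}. The second says that distant wave
packets are filled if their energy is negative and empty if it is positive.

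Let $\phi\in\Hin$ have definite $j$ and obey $\phi=g(H)\phi$ for such a $g$.
These vectors span a dense subspace of $\Hin$. Duhamel's formula gives
\begin{equation}
\|\cU(0,t)\phi-e^{itH}\phi\|\le
\int_0^t\big\|(H(s)-H)\,e^{i(t-s)H}\phi\big\|\,ds . \label{cook}
\end{equation}
Along the orbit of $\phi$, the first derivatives are bounded in
$L^2(x>-2\delta)$. On compact sets this follows from (\ref{reg}) for
$\cZ_j\cap\Hin$, and at large $x$ from the uniform ellipticity of $H$. So the
integrand is bounded by an integrable function of $s$. For fixed $s$ it tends
to zero as $t\to\infty$, because the wave decays locally with its derivatives
and the coefficients vanish at infinity. By dominated convergence,
(\ref{cook}) tends to zero. The same is true for $\one_{H<0}\phi$. Using
(\ref{escape}), we get for each $R$
\[
\|(C(t)-\one_{H<0})\phi\|
=\big\|(C(0)-\one_{H<0})\,g(H)\one_{x>R}\,e^{itH}\phi\big\|+o(1).
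\]
By (d) the left side tends to zero. Together with (\ref{main}), this gives the
strong limit
\begin{equation}
\lim_{t\to\infty}C(t)=W\Theta W^*+\one_{H<0}\,(1-WW^*). \label{unruh}
\end{equation}

The right side is a projection, and its Fock state is the Unruh state. All
higher correlation functions converge as well. To see this, normal order a
product of smeared fields with respect to that Fock state. Every non-constant
term has an annihilator on the right or a creator on the left, whose occupation
number tends to zero by (\ref{unruh}). Smeared Fermi fields are bounded, so the
term tends to zero by the Cauchy-Schwarz inequality.

In particular, an outgoing mode of positive energy contains on average
$\langle\phi,\cT n(K)\phi\rangle$ particles at late times. One of negative
energy contains $\langle\phi,\cT n(-K)\phi\rangle$ holes, which are the
antiparticles.

\section{Fermions tunnelling from the charged dilatonic black holes}\label{dil}

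In this section we check that the black holes of \cite{CJZ} are admissible
final states. All three can be written as
\begin{equation}
ds^2=-\frac{\Delta S}{X}d\tau^2+S\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)
+\frac{X\sin^2\theta}{S}(d\bar\varphi-\varpi\,d\tau)^2, \label{family}
\end{equation}
with $\Delta=(r-r_h)(r-r_-)$ and $r_h>r_-$. The functions $S$ and $X$ are
positive for $r\ge r_h$. As the formulas below show, $X$, $\varpi$ and
$A_\tau+\Omega A_{\bar\varphi}$ take constant values $X_h$, $\Omega$ and $\Phi$
at $r=r_h$. We put $x=r-r_h$ and
\[
dt=d\tau+\frac{\ell\,dr}{\Delta},\qquad
d\varphi=d\bar\varphi+\frac{\Omega\ell\,dr}{\Delta},\qquad
\ell=\chi_0(x)\big(\sqrt{X_h}-\Lambda_0x\big),
\]
where $0\le\chi_0\le1$ is a cutoff equal to one near $x=0$. The metric becomes
\begin{align}
ds^2={}&-\frac{\Delta S}{X}dt^2+\frac{2S\ell}{X}dt\,dr
+\frac{S(X-\ell^2)}{X\Delta}dr^2+S\,d\theta^2\notag\\
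&+\frac{X\sin^2\theta}{S}
\Big(d\varphi-\varpi\,dt+\frac{(\varpi-\Omega)\ell}{\Delta}dr\Big)^2 ,
\end{align}
which is smooth at $r_h$. If $\Lambda_0$ is large and the support of $\chi_0$
is small, then $(X-\ell^2)/\Delta>0$ near and outside the horizon, so the
slices are spacelike. The singular part of the potential is
$-\Phi\ell\,dr/\Delta$, and a gauge transformation removes it. The vector
$\partial_t+\varpi\partial_\varphi$ has squared norm $-\Delta S/X$, which is
negative for $x>0$. The metrics are asymptotically flat, and
$\kappa=\Delta'(r_h)/(2\sqrt{X_h})$. Thus they qualify as limits in (a) and
(b), with
\begin{equation}
T=\frac{r_h-r_-}{4\pi\sqrt{X_h}} .
\end{equation}

For the static dilatonic black hole \cite{GHS} with any coupling $a\ge0$, we
have $S=r^2(1-r_-/r)^{2a^2/(1+a^2)}$, $X=S^2$, $\varpi=0$ and
$A=Q\,d\tau/r$. Hence
\begin{equation}
T=\frac1{4\pi r_h}\Big(1-\frac{r_-}{r_h}\Big)^{\frac{1-a^2}{1+a^2}},\qquad
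\Omega=0,\qquad\Phi=\frac Q{r_h}.
\end{equation}

In the two rotating cases $a$ is the rotation parameter,
$\Delta=r^2-2mr+a^2$ and $|a|<m$. The EMDA black hole \cite{GGK}, with
$b\ge0$, has
\begin{gather*}
S=r^2+2br+a^2\cos^2\theta,\qquad X=(r^2+2br+a^2)^2-\Delta a^2\sin^2\theta,\\
\varpi=\frac{2(m+b)ar}{X},\qquad
A=\frac{Qr}{S}(d\tau-a\sin^2\theta\,d\bar\varphi).
\end{gather*}
Since $r_h^2+a^2=2mr_h$, we find $\sqrt{X_h}=2(m+b)r_h$ and
\begin{equation}
T=\frac{\sqrt{m^2-a^2}}{4\pi(m+b)r_h},\qquad
\Omega=\frac{a}{2(m+b)r_h},\qquad\Phi=\frac{Q}{2(m+b)} .
\end{equation}

The KK black hole \cite{KK}, with boost velocity $|v|<1$ and
$\Sigma=r^2+a^2\cos^2\theta$, has
\begin{gather*}
S^2=\Sigma\Big(\Sigma+\frac{2mrv^2}{1-v^2}\Big),\qquad
X=(r^2+a^2)\Big(r^2+a^2+\frac{2mrv^2}{1-v^2}\Big)-\Delta a^2\sin^2\theta,\\
\varpi=\frac{2mar}{X\sqrt{1-v^2}},\qquad
A=\frac{mvr\,\big(d\tau-a\sqrt{1-v^2}\sin^2\theta\,d\bar\varphi\big)}
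{(1-v^2)\Sigma+2mrv^2}.
\end{gather*}
Now $\sqrt{X_h}=2mr_h/\sqrt{1-v^2}$, and
\begin{equation}
T=\frac{\sqrt{(1-v^2)(m^2-a^2)}}{4\pi mr_h},\qquad
\Omega=\frac{a\sqrt{1-v^2}}{2mr_h},\qquad\Phi=\frac v2 .
\end{equation}

These temperatures agree with those of \cite{CJZ}. By Sec.~\ref{spec} they
govern the exact late-time emission of every black hole that settles to one of
these solutions in the sense of (a). For $b=Q=0$ or $v=0$ we obtain the Kerr
black hole, in the whole range $|a|<m$. The non-extremal Kerr-Newman black hole
also has the form (\ref{family}), with $S=\Sigma$,
$\Delta=r^2-2mr+a^2+Q^2$ and $\sqrt{X_h}=r_h^2+a^2$, and is covered in the same
way.

\section{Conclusions and Discussions}\label{end}

We have derived the tunnelling law for charged fermions from the quantized
Dirac equation on a non-stationary black hole. The blueshift at the horizon
makes the error in (\ref{back}) uniform in time, so the outgoing waves forget
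both the initial state and the history of the geometry. Unique continuation
from the horizon excludes bound states and shows that every outgoing mode
shares in the radiation. Neither step uses the gravitational field equations or
an explicit metric. The results therefore apply as well to rotating black holes
with general dilaton coupling, which are known only numerically \cite{KKN},
whenever these satisfy (a) and (b).

The field is free and the background is prescribed, so self-gravitation is not
included. We assume a smooth horizon and $\kappa>0$. Hypothesis (d) excludes
backgrounds that radiate to infinity with amplitude of order $1/r$. For these,
(\ref{occ})--(\ref{exact}) still hold, but the absence of incoming fermions has
to be imposed as a boundary condition. We have not computed $\cT$, found a rate
of convergence, or treated the stress tensor. The proof uses the positivity of
the Dirac norm and the bound $0\le C\le1$, so bosons need further ideas.

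In summary, a black hole obeying (a) and (b) emits charged fermions at late
times with exactly the temperature $\kappa/2\pi$ and the chemical potential
$j\Omega+e\Phi$ of its final state, for every initial state that is regular at
the horizon.

\end{document}
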